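\documentclass[11pt]{article}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{cor}[theorem]{Corollary}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\spa}{\operatorname{span}}
\newcommand{\viol}{\operatorname{viol}}
\newcommand{\SC}{\mathfrak{sc}}
\newcommand{\rt}[1]{\mathtt{#1}}
\newcommand{\mc}{\mathcal}

\title{A Short Proof of the Matroid Structure\\ of Representative Triple Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A subset of a consistent set $R$ of rooted triples is representative if it has
the same closure as $R$. Seemann and Hellmuth proved that the inclusion-minimal
representative sets are the bases of a matroid. We give a short proof of this
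theorem that starts from the definitions. Two elementary lemmas compare the
triples that a tree fails to display with the cuts of Ahographs. They show that
the minimal representative sets are the spanning forests of a graph with edge
set $R$, so no exchange axiom has to be verified. In particular, the matroid is
graphic.
\end{abstract}

\section{Introduction}

Rooted triples, the binary rooted trees on three leaves, are the smallest pieces
from which an evolutionary tree can be assembled. When a set $R$ of triples fits
into a common tree, it usually forces other triples as well, and all forced
triples together make up the \emph{closure} $\cl(R)$ \cite{BS,Bryant,GSS}. Some
members of $R$ may be forced by the remaining ones. It is thus natural to look
for small \emph{representative} sets, i.e., sets $S\subseteq R$ with
$\cl(S)=\cl(R)$.

Steel \cite{Steel} determined the size of the minimal representative sets when
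$R$ is displayed by only one tree, and Gr\"unewald, Steel and Swenson \cite{GSS}
studied the case that $R$ identifies a tree. The general case was settled by
Seemann and Hellmuth \cite[Thm.~4.7]{SH}: for every consistent $R$, the minimal
representative sets are the bases of a matroid. Their proof starts from Bryant's
description of $\cl(R)$ by Ahographs with two components \cite{Bryant}. They
attach a maximal such graph to each triple, analyze how these graphs overlap,
show that their components depend only on the closure, and characterize
minimality by bridges. Basis exchange is then verified in five claims.

Here, we replace this line of argument by two short lemmas. Instead of asking
which triples a subset implies, we ask which triples of $R$ a tree can
\emph{violate}. A subset is representative precisely if it meets every non-empty
set of violated triples, just as an edge set spans a graph precisely if it meets
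every non-empty cut. We exhibit a graph for which the two conditions coincide.
The proof uses no result of \cite{SH}, no characterization of the closure, and
not even the consistency criterion of Aho et al.\ \cite{Aho}. From matroid
theory it needs only that the spanning forests of a graph are the bases of a
matroid.

Several ingredients have a history. The Ahograph is due to Aho et al.\
\cite{Aho}. That its components may be grouped freely into clusters underlies
the enumeration of supertrees in \cite{CS,NW}, and giving up the triples in a
cut is the idea behind min-cut supertree methods \cite{GJLO,SS00}. Our
Lemma~\ref{lem:split} is a form of these two observations. The bridge criterion
\cite[Lemma~4.6]{SH} already points towards forests. Triplet matroids are also
the subject of a work by Levy \cite{Levy}, which we know only through its
citation in \cite{EH}. We could not compare our argument with it, and we claim
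no priority for the fact that the matroid is graphic or for the observations in
Section~\ref{sec:fr}.

Section~\ref{sec:prelim} fixes the notation. The two lemmas are proved in
Section~\ref{sec:rep} and the theorem in Section~\ref{sec:matroid}.
Section~\ref{sec:fr}, which is not needed for the proof, explains how to compute
the graph and bounds the size of the bases. We close with a brief outlook in
Section~\ref{sec:end}.

\section{Preliminaries}
\label{sec:prelim}

Graphs $G=(V,E)$ are finite and may have loops and parallel edges. The
\emph{cut} of $Y\subseteq V$ is the set of edges with one end in $Y$ and the
other outside $Y$. It is disjoint from a set $F\subseteq E$ if and only if $Y$
is a union of components of $(V,F)$. This gives two standard facts.
\begin{itemize}
\item[(G1)] The cuts of the graph obtained from $G$ by contracting the edges in
$F$ are the cuts of $G$ that are disjoint from $F$.
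\item[(G2)] A set $F\subseteq E$ meets every non-empty cut of $G$ if and only if
$(V,F)$ has the same components as $G$.
\end{itemize}
The inclusion-minimal sets $F$ as in (G2) are the \emph{spanning forests} of
$G$. They are the bases of a matroid on $E$, the \emph{cycle matroid} of $G$,
and matroids of this form are called \emph{graphic} \cite{Oxley}.

As usual \cite{SSbook}, we identify a rooted phylogenetic tree with the
collection of the leaf sets below its vertices. Thus, a \emph{tree} $T$ on a
finite set $L$ is a family of non-empty subsets of $L$, called \emph{clusters},
that includes $L$ and all singletons, and in which any two members are nested or
disjoint. For distinct $a,b,c\in L$, a \emph{witness} of the triple
$\rt{ab|c}=\rt{ba|c}$ is a cluster that contains $a$ and $b$ but not $c$. The
tree $T$ \emph{displays} the triples that have a witness in $T$, and $\mc R(T)$
is the set of these triples.

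For a triple set $R$, let $L_R$ be the set of leaves that occur in $R$, and let
$\spa(R)$ consist of the trees on $L_R$ that display all of $R$. If
$\spa(R)\neq\emptyset$, then $R$ is \emph{consistent} and its \emph{closure} is
\[\cl(R)=\bigcap_{T\in\spa(R)}\mc R(T),\]
with $\cl(\emptyset)=\emptyset$. A set $S\subseteq R$ is \emph{representative}
if $\cl(S)=\cl(R)$. Following \cite{SH}, we write $\SC(R)$ for the family of
representative sets and $\min(\SC(R))$ for its inclusion-minimal members.

The case $R=\emptyset$ being trivial, we fix a non-empty consistent triple set
$R$ and put $L=L_R$. From now on, all trees are trees on $L$. The
\emph{violation set} of a tree $T$ is
\[\viol(T)=R\setminus\mc R(T).\]
The next lemma merely restates the definition of $\SC(R)$. The only point to
check is that no leaf gets lost.

\begin{lemma}\label{lem:hit}
A set $S\subseteq R$ is representative if and only if it meets every non-empty
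violation set.
\end{lemma}
\begin{proof}
The second condition says that every tree on $L$ that displays $S$ also displays
$R$. If $\cl(S)=\cl(R)$, then $R\subseteq\cl(S)$, which gives $L_S=L$ and this
condition. Conversely, the condition yields $\spa(S)=\spa(R)$, and so
$\cl(S)=\cl(R)$, once we know that $L_S=L$. Suppose that some $\rt{ab|c}\in R$
has a leaf $x\notin L_S$, where w.l.o.g.\ $x\in\{a,c\}$. In a tree of $\spa(R)$,
move the leaf $x$ so that $\{a,c\}$ becomes a cluster. The new tree displays $S$
but not $\rt{ab|c}$; a contradiction.
\end{proof}

For $X\subseteq L$, let $R[X]$ be the set of triples of $R$ whose three leaves
lie in $X$. The \emph{Ahograph} $[R,X]$ has vertex set $X$ and edge set $R[X]$,
where the triple $\rt{ab|c}$ joins $a$ and $b$. Note that different triples
count as different edges. We denote the cut of $Y\subseteq X$ in $[R,X]$ by
$\delta_X(Y)$.

\section{Violation Sets and Cuts}
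\label{sec:rep}

In view of Lemma~\ref{lem:hit} and (G2), we wish to compare violation sets with
cuts. The relevant Ahographs are those on the following vertex sets.

\begin{definition}
A set $X\subseteq L$ is \emph{feasible} if it is a cluster of some tree in
$\spa(R)$.
\end{definition}

We first show that the cuts of these graphs are violation sets.

\begin{lemma}\label{lem:split}
Let $X$ be feasible and $\emptyset\neq Y\subseteq X$. Then there is a tree $T'$
with $Y\in T'$ and $\viol(T')=\delta_X(Y)$. In particular, $Y$ is feasible if
$\delta_X(Y)=\emptyset$.
\end{lemma}
\begin{proof}
Choose $T\in\spa(R)$ with $X\in T$. Let $T'$ consist of
\begin{itemize}
\item[(i)] the clusters of $T$ that contain $X$ or are disjoint from $X$, and
\item[(ii)] the non-empty sets $C\cap Y$ and $C\setminus Y$, where $C\in T$ and
$C\subseteq X$.
\end{itemize}
Since $T$ is a tree, these sets are pairwise nested or disjoint, and they
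include $L$, all singletons and $Y=X\cap Y$.

A triple $\rt{ab|c}\in\delta_X(Y)$ has no witness in $T'$: no set in (ii)
contains both $a$ and $b$, and a set in (i) that contains $a$ contains $X$, and
hence $c$. Now let $\rt{ab|c}\in R\setminus\delta_X(Y)$, with witness $C$ in
$T$. If $C\not\subseteq X$, then $C\in T'$. If $C\subseteq X$ and $c\notin X$,
then $X$ is a witness in $T'$. If $C\subseteq X$ and $c\in X$, then $Y$ contains
both or neither of $a,b$, so $C\cap Y$ or $C\setminus Y$ is a witness in $T'$.
\end{proof}

In the other direction, every non-empty violation set contains a non-empty cut.

\begin{lemma}\label{lem:cut}
Let $T$ be a tree, and let $X$ be inclusion-minimal among the feasible sets with
$R[X]\cap\viol(T)\neq\emptyset$. Then $\viol(T)$ contains a non-empty cut of
$[R,X]$.
\end{lemma}
\begin{proof}
Take $\rt{ab|c}\in R[X]\cap\viol(T)$. The clusters of $T$ that contain $a$ form
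a chain from $\{a\}$ to $L$. Let $Z$ be the largest one that does not contain
$X$, and put $Y=Z\cap X\subsetneq X$. A cluster that meets both $Y$ and
$X\setminus Y$ properly contains $Z$, and therefore contains $X$. Hence, no
triple in $\delta_X(Y)$ has a witness in $T$, that is,
\begin{equation}\label{eq:cut}
\delta_X(Y)\subseteq\viol(T).
\end{equation}
Suppose that $\delta_X(Y)=\emptyset$. Then $Y$ is feasible by
Lemma~\ref{lem:split}, and $a\in Y$ implies $b\in Y$. Since $Z$ is not a witness
of $\rt{ab|c}$, we also have $c\in Y$. Thus, $\rt{ab|c}\in R[Y]\cap\viol(T)$,
contrary to the minimality of $X$.
\end{proof}

\section{The Matroid Structure of Minimal Representative Triple Sets}
\label{sec:matroid}

A triple can be an edge of many Ahographs. To obtain a single graph, we keep it
where it first appears and contract it everywhere else.

\begin{definition}\label{def:graph}
List the feasible sets as $X_1,\dots,X_m=L$ in order of non-decreasing size, and
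put
\[R_i=R[X_i]\setminus\bigcup_{j<i}R[X_j].\]
Let $G_i$ arise from $[R,X_i]$ by contracting all edges that are not in $R_i$,
and let $G_R$ be the disjoint union of $G_1,\dots,G_m$.
\end{definition}

Each triple of $R$ lies in exactly one $R_i$, so $G_R$ has edge set $R$. We can
now prove the theorem of Seemann and Hellmuth.

\begin{theorem}\label{thm:main}
Let $R$ be a consistent triple set. Then $\min(\SC(R))$ is the set of spanning
forests of $G_R$. Hence, $\min(\SC(R))$ is the set of bases of a matroid on $R$,
and this matroid is graphic.
\end{theorem}
\begin{proof}
By (G1), the cuts of $G_i$ are the cuts of $[R,X_i]$ that are contained in
$R_i$. By Lemma~\ref{lem:split}, every non-empty cut of $G_i$ is therefore a
violation set.

Conversely, let $\viol(T)\neq\emptyset$, and let $i$ be the least index with
$R[X_i]\cap\viol(T)\neq\emptyset$. Proper feasible subsets of $X_i$ come earlier
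in the list, so Lemma~\ref{lem:cut} provides a non-empty cut $D\subseteq\viol(T)$
of $[R,X_i]$. By the choice of $i$, the set $D$ avoids $R[X_j]$ for all $j<i$.
Thus, $D\subseteq R_i$, and $D$ is a cut of $G_i$.

Consequently, a set $S\subseteq R$ meets every non-empty violation set if and
only if it meets every non-empty cut of every $G_i$. By Lemma~\ref{lem:hit} and
(G2), this says that $S$ is representative if and only if it contains a spanning
forest of $G_R$.
\end{proof}

As an illustration, take $R=\{\rt{ab|c},\rt{ac|d},\rt{bc|d}\}$ from
\cite[Fig.~1]{SH}. The feasible sets with at least three elements are
$\{a,b,c\}$ and $L$. The first contributes the single edge $\rt{ab|c}$. In
$[R,L]$ this edge is contracted, which makes $\rt{ac|d}$ and $\rt{bc|d}$
parallel. The bases are thus $\{\rt{ab|c},\rt{ac|d}\}$ and
$\{\rt{ab|c},\rt{bc|d}\}$.

The statements on cardinalities in \cite[Thms.~4.8 and 4.10]{SH} follow at once.

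\begin{cor}
Every minimal representative set of $R$ has minimum size. Moreover, if $R'$ is
consistent and $\cl(R')=\cl(R)$, then all members of $\min(\SC(R))$ and
$\min(\SC(R'))$ have the same size.
\end{cor}
\begin{proof}
All these sets belong to $\min(\SC(\cl(R)))$, so they are bases of one matroid.
\end{proof}

\section{Further Results}
\label{sec:fr}

\subsection{Computing the Graph}

There may be exponentially many feasible sets, but at most $|R|$ of the graphs
$G_i$ have an edge. These can be found with the loop of
\cite[Algorithm~2]{SH}. Given $r=\rt{ab|c}\in R$, start with $X=L$. As long as
$[R,X]$ has a component that contains none of $a,b,c$, delete this component
from $X$. Call the final set $X_r$.

\begin{lemma}
The set $X_r$ is feasible and lies in every feasible set that contains $a,b,c$.
Hence, $r\in R_i$ if and only if $X_i=X_r$.
\end{lemma}
\begin{proof}
The set $L$ is feasible, and each step preserves feasibility by
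Lemma~\ref{lem:split}. Suppose that a cluster $W$ of some $T\in\spa(R)$ contains
$a,b,c$ but not $X_r$. Let $Z\supseteq W$ be the largest cluster of $T$ that
contains $a$ but not $X_r$. The argument for \eqref{eq:cut} shows that
$\delta_{X_r}(Z\cap X_r)\subseteq\viol(T)=\emptyset$. Thus, $X_r\setminus Z$ is
a non-empty union of components of $[R,X_r]$ that avoids $a,b,c$, and the loop
would not have stopped.
\end{proof}

In particular, $G_R$ does not depend on how ties are broken in
Definition~\ref{def:graph}. Since $|L|\leq3|R|$, an Ahograph and its components
can be computed in $\mc O(|R|)$ time, and each $X_r$ needs at most $|L|$ rounds.
Finding and comparing all sets $X_r$ and contracting the corresponding
Ahographs therefore takes $\mc O(|R|^2|L|)$ time. This yields $G_R$ up to
isolated vertices, and any spanning forest is a minimum representative set. We
thus recover the running time of \cite[Lemma~4.9]{SH}.

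\subsection{The Size of the Bases}

It is conjectured in \cite[Section~6.2]{SH} that minimal representative sets
have $\mc O(|L|^2)$ elements, an order of magnitude that is attained by an
example given there. Lemma~\ref{lem:hit} suffices to confirm this.

\begin{lemma}
Every $S\in\min(\SC(R))$ satisfies $|S|\leq|L|(|L|-2)$.
\end{lemma}
\begin{proof}
Fix $c\in L$ and regard the triples $\rt{ab|c}\in S$ as edges $ab$ on
$L\setminus\{c\}$. In any tree, witnesses of $\rt{xy|c}$ and $\rt{yz|c}$ with
$x\neq z$ are nested, and the larger one is a witness of $\rt{xz|c}$. Hence, a
triple on a cycle is displayed by every tree that displays the rest of the
cycle, and by Lemma~\ref{lem:hit} it could be removed from $S$. So for each $c$
these edges form a forest, which has at most $|L|-2$ edges.
\end{proof}

\section{Conclusion and Outlook}
\label{sec:end}

The minimal representative subsets of a consistent triple set are the spanning
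forests of a graph assembled from contracted Ahographs, and their exchange
property is that of forests. The reason is that the minimal ways for a tree to
violate $R$ are cuts. Violation sets make equal sense for other constraints. For
quartets, minimal representative sets need not have equal size \cite{Steel,SH},
and it would be interesting to know for which quartet sets the minimal violation
sets are still the minimal cuts of a graph.

\begin{thebibliography}{99}

\bibitem{Aho} A.~V. Aho, Y.~Sagiv, T.~G. Szymanski, and J.~D. Ullman.
Inferring a tree from lowest common ancestors with an application to the
optimization of relational expressions. \emph{SIAM J. Comput.}, 10:405--421, 1981.

\bibitem{Bryant} D.~Bryant. \emph{Building Trees, Hunting for Trees, and
Comparing Trees}. PhD thesis, University of Canterbury, 1997.

\bibitem{BS} D.~Bryant and M.~Steel. Extension operations on sets of
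leaf-labelled trees. \emph{Adv. Appl. Math.}, 16:425--453, 1995.

\bibitem{CS} M.~Constantinescu and D.~Sankoff. An efficient algorithm for
supertrees. \emph{J. Classification}, 12:101--112, 1995.

\bibitem{EH} P.~A. Ebert and M.~Hellmuth. Inferring phylogenetic networks from
required and forbidden LCA-constraints. arXiv:2605.03827, 2026.

\bibitem{GJLO} L.~G\c{a}sieniec, J.~Jansson, A.~Lingas, and A.~\"Ostlin. On the
complexity of constructing evolutionary trees. \emph{J. Comb. Optim.},
3:183--197, 1999.

\bibitem{GSS} S.~Gr\"unewald, M.~Steel, and M.~S. Swenson. Closure operations in
phylogenetics. \emph{Math. Biosci.}, 208:521--537, 2007.

\bibitem{Levy} M.~Levy. \emph{Triplet Matroids and Closure in Phylogenetics}.
2024. As cited in \cite{EH}.

\bibitem{NW} M.~P. Ng and N.~C. Wormald. Reconstruction of rooted trees from
subtrees. \emph{Discrete Appl. Math.}, 69:19--31, 1996.

\bibitem{Oxley} J.~Oxley. \emph{Matroid Theory}. Oxford University Press, second
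edition, 2011.

\bibitem{SH} C.~R. Seemann and M.~Hellmuth. The matroid structure of
representative triple sets and triple-closure computation. \emph{European J.
Combin.}, 70:384--407, 2018. Numbering as in arXiv:1707.01667.

\bibitem{SS00} C.~Semple and M.~Steel. A supertree method for rooted trees.
\emph{Discrete Appl. Math.}, 105:147--158, 2000.

\bibitem{SSbook} C.~Semple and M.~Steel. \emph{Phylogenetics}. Oxford University
Press, 2003.

\bibitem{Steel} M.~Steel. The complexity of reconstructing trees from
qualitative characters and subtrees. \emph{J. Classification}, 9:91--116, 1992.

\end{thebibliography}
\end{document}
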